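\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\KR}{\mathcal{KR}}
\DeclareMathOperator{\ind}{index}

\begin{document}

\title[Critical points of concentrating solutions]{On the critical points of concentrating solutions of the Gel'fand problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Keywords}: Gel'fand problem, blow-up, critical points, index}

\begin{abstract}
Gladiali and Grossi proved that solutions of the Gel'fand problem with $m$ peaks, in a planar domain with $k$ holes, have at least $2m+k-1$ critical points, and that this bound is attained. We give a short proof, with no rescaling and no asymptotic expansion. The function $e^{-u/2}$ solves a linear equation whose coefficient stays bounded during the blow-up. It therefore converges in $C^2$ across the peaks and is strictly convex near them. As in the original argument, the saddles obtained in a general domain are nondegenerate in the topological sense. An example shows why that argument does not give the invertibility of their Hessians.
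\end{abstract}

\maketitle

\section{Introduction}\label{s1}

How many critical points does a positive solution of $-\Delta u=f(u)$ have, if it vanishes on the boundary? There is only one in the symmetric convex domains of Gidas, Ni and Nirenberg \cite{gnn}. The same holds for semi-stable solutions in planar domains with positively curved boundary, by Cabr\'e and Chanillo \cite{cc}. Without convexity the answer depends on the domain and on the solution. We consider here the Gel'fand problem
\begin{equation}\label{1}
\begin{cases}
-\Delta u=\la e^u&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
with $\la>0$ small and $\Om$ a smooth bounded domain of $\R^2=\C$.

A family of solutions $u_\la$ \emph{blows up} at the distinct points $P_1,\dots,P_m\in\Om$ if, as $\la\to0$, it stays bounded on compact subsets of $\overline\Om\setminus\{P_1,\dots,P_m\}$ and its supremum over any neighbourhood of any $P_i$ tends to $+\infty$. Nagasaki and Suzuki \cite{ns} showed that, away from these points, $u_\la$ then converges to
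\begin{equation}\label{K}
K=8\pi\sum_{i=1}^mG(\cdot,P_i),
\end{equation}
where $G$ is the Dirichlet Green function of $\Om$. Such families were constructed in \cite{bp,dkm,egp}. Their critical points were studied by Gladiali and Grossi, first for one peak in a convex domain \cite{gg1} and then in general \cite{gg}. Our purpose is to give a short proof of the main theorem of \cite{gg}.

A critical point is \emph{nondegenerate} if the Hessian is invertible there. We call it a \emph{topologically nondegenerate saddle} if, in suitable analytic coordinates $(s,t)$ centred at the point,
\[
u=\text{const}+s^{2j}-t^2\qquad\text{for some integer }j\ge1 .
\]
Such a point has index $-1$, and the homeomorphism $s\mapsto s|s|^{j-1}$ turns it into the standard saddle.

\begin{theorem}\label{main}
Let $\Om$ have $k\ge0$ holes and let $u_\la$ be a family of solutions of \eqref{1} blowing up at $m\ge1$ points $P_1,\dots,P_m$. Fix $\rho>0$ small and set $D=\Om\setminus\bigcup_iB_\rho(P_i)$. The following hold for all small $\la$.
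\begin{itemize}
\item[\bf a)] Each disc $B_\rho(P_i)$ contains exactly one critical point of $u_\la$, and this point is a nondegenerate maximum.
\item[\bf b)] The set $\mathcal C_\la$ of critical points of $u_\la$ in $D$ is finite, it contains at least $m+k-1$ topologically nondegenerate saddles, and
\begin{equation}\label{sum}
\sum_{z\in\mathcal C_\la}\ind_z(\nabla u_\la)=1-k-m.
\end{equation}
In particular $u_\la$ has at least $2m+k-1$ critical points in $\Om$.
\item[\bf c)] If the critical points of $K$ are nondegenerate, which is always so when $m+k\le2$, then $u_\la$ has exactly $2m+k-1$ critical points. They are all nondegenerate: $m$ maxima and $m+k-1$ saddles.
\end{itemize}
Furthermore, for every $m\ge1$ and $k\ge0$ there are a domain $\tilde\Om$ with $k$ holes and a family of solutions in $\tilde\Om$, blowing up at $m$ points, to which {\bf c)} applies.
\end{theorem}

\begin{remark}\label{word}
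This contains Theorems 1.1 and 1.2 of \cite{gg}, with one qualification. In \cite{gg} the saddles in {\bf b)} are simply called nondegenerate, and this property is inferred from their index being $-1$ (see \cite[Proposition 5.2]{gg}). The inference is correct in the topological sense, but it is false for the Hessian. In Section \ref{s5} we exhibit solutions with $m=4$ and $k=0$, in domains $\Om_\la$ converging smoothly to a fixed domain, which have a degenerate critical point of index $-1$ and fewer than $m+k-1$ saddles with invertible Hessian. Thus, when $K$ has a degenerate critical point, we do not prove the Hessian version of {\bf b)}, and neither does the argument of \cite{gg}. We do not know whether it can fail in a domain independent of $\la$. All the other nondegeneracy assertions of the two theorems are proved here for the Hessian.
\end{remark}

Most of the analysis in \cite{gg} goes into {\bf a)}. Each disc $B_\rho(P_i)$ is split there into a core, where the rescaled solution is close to an entire solution classified in \cite{cl}, and a neck. The neck is handled by a $C^1$ expansion on shrinking annuli, which relies on the pointwise estimate of Li \cite{li} and on the sharp mass estimate of Chen and Lin \cite{clin}. We need none of these results. Our proof has two ingredients.
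\begin{itemize}
\item The function $v=e^{-u/2}$ satisfies $\Delta^2v=16|q|^2v$ with $q$ holomorphic. The maximum principle bounds $q$ near the peaks, so $v$ converges in $C^2$ there. Its limit has a nondegenerate minimum at each $P_i$, and {\bf a)} follows.
\item By the argument principle, $K_z$ has exactly $m+k-1$ zeros. This gives both the lower bound and its sharpness.
\end{itemize}

The function $q$ is classical, being a multiple of the Schwarzian derivative in Liouville's solution of the equation. The idea of bounding it by the maximum principle during the blow-up is due to Nagasaki and Suzuki \cite{ns}, and Proposition \ref{conv} is close to their complex-analytic method. What we add is its direct proof from the linear equation, and the observation that it settles {\bf a)}. In $D$ we follow the strategy of \cite{gg}, which builds on Alessandrini and Magnanini \cite{am}, and shorten it by working in small discs. The domain $\tilde\Om$ is a dumbbell as in \cite{egp}, and the use of symmetry and Rolle's theorem comes from \cite{gg}. We apply them to $K$ instead of $u_\la$, so that symmetric solutions need not be constructed.

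Section \ref{s2} states the two results on \eqref{1} that we quote and proves a lemma on analytic functions. Section \ref{s3} proves {\bf a)}, and Section \ref{s4} completes the proof of Theorem \ref{main}. Section \ref{s5} contains the example of Remark \ref{word} and is not used in the proof.

\section{Preliminaries}\label{s2}

\subsection{Known facts on blowing-up solutions}
Write $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$. The Kirchhoff--Routh function of $\Om$ is defined, for distinct points of $\Om$, by
\[
\KR_\Om(x_1,\dots,x_m)=\frac12\sum_iH(x_i,x_i)+\frac12\sum_{i\ne j}G(x_i,x_j).
\]
The next two theorems are also taken as known in \cite{gg}. The first gives no information near the peaks. The second is used only in the construction of $\tilde\Om$.

\begin{theorem}[\cite{ns}, see also \cite{mw}]\label{NS}
If solutions $u_\la$ of \eqref{1} blow up at $P_1,\dots,P_m$, then $u_\la\to K$ in $C^2_{loc}(\overline\Om\setminus\{P_1,\dots,P_m\})$ as $\la\to0$.
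\end{theorem}

\begin{theorem}[\cite{bp}, see also \cite{dkm,egp}]\label{BP}
If $(P_1,\dots,P_m)$ is a nondegenerate critical point of $\KR_\Om$, then \eqref{1} has a family of solutions $u_\la$, defined for all small $\la>0$, which blows up at $P_1,\dots,P_m$.
\end{theorem}

Recall also that solutions of \eqref{1} are positive and real-analytic in $\Om$.

\subsection{A remark on differential topology}
The index of an isolated critical point of $u$ is the Brouwer degree of $\nabla u$ on a small disc around it. It does not depend on the choice of local coordinates. The local classification in the next lemma is known (see \cite{am,gr}), and curves of critical points are excluded in a similar way in \cite{gg}.

\begin{lemma}\label{disc}
Let $U$ be an open disc and let $u$ be real-analytic near $\overline U$, with $\Delta u<0$ in $U$ and $\nabla u\ne0$ on $\partial U$. Then $u$ has finitely many critical points in $U$. Each has index $1$, $0$ or $-1$, and those of index $-1$ are topologically nondegenerate saddles.
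\end{lemma}

\begin{proof}
Take a critical point as the origin. Since $\Delta u<0$, we may assume $u_{yy}(0)<0$. Near $0$ the set $\{u_y=0\}$ is then an analytic graph $y=\gamma(x)$, and Taylor's formula gives
\[
u(x,y)=g(x)-a(x,y)\,(y-\gamma(x))^2
\]
with $g$ and $a$ analytic and $a>0$. In the coordinates $x$ and $t=\sqrt a\,(y-\gamma(x))$ we have $u=g(x)-t^2$.

If $g$ is not constant, a change of the variable $x$ gives $u=u(0)\pm s^n-t^2$ with $n\ge2$. The critical point is isolated, and its index is $0$ for $n$ odd and $\mp1$ for $n$ even.

If $g$ is constant, the critical set near $0$ is the arc $\{t=0\}$. Hence the non-isolated critical points form a compact one-dimensional submanifold of $U$ without boundary. If it were not empty, it would contain a smooth Jordan curve, bounding a region $E\subset U$. This is impossible, because $\int_E\Delta u=\int_{\partial E}\partial_\nu u=0$. So all critical points are isolated, and by compactness they are finite in number.
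\end{proof}

\section{Critical points of $u_\la$ in $B_\rho(P_i)$}\label{s3}

Set $v_\la=e^{-u_\la/2}$ and $V=e^{-K/2}$. Near $P_i$ the function $K+4\log|z-P_i|$ is harmonic, so
\begin{equation}\label{V}
V(z)=|z-P_i|^2e^{h_i(z)}\qquad\text{with $h_i$ harmonic.}
\end{equation}
Thus $V$ extends smoothly to $P_i$, with $V(P_i)=0$ and $D^2V(P_i)=2e^{h_i(P_i)}I$.

\begin{proposition}\label{conv}
As $\la\to0$, $v_\la\to V$ in $C^2(\overline\Om)$.
\end{proposition}

\begin{proof}
We omit the subscript $\la$ and use complex derivatives, so that $\Delta=4\partial_z\partial_{\bar z}$. Differentiating $v=e^{-u/2}$ twice gives
\[
v_{zz}=qv,\qquad\text{where } q=\tfrac14u_z^2-\tfrac12u_{zz}.
\]
From $u_{z\bar z}=-\frac\la4e^u$ we get $u_{zz\bar z}=u_zu_{z\bar z}$, which says that $q_{\bar z}=0$. Since $v$ is real, $v_{\bar z\bar z}=\bar qv$. Therefore
\begin{equation}\label{bi}
\Delta^2v=16\,(qv)_{\bar z\bar z}=16|q|^2v .
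\end{equation}

Let $B=B_r(P_i)$ be a disc whose closure lies in $\Om$ and contains no other $P_j$. By Theorem \ref{NS}, $q$ is bounded on $\partial B$ uniformly as $\la\to0$. Being holomorphic, it obeys the same bound in $B$. Also $0<v\le1$, because $u\ge0$. By \eqref{bi}, both $v$ and $\Delta^2v$ are uniformly bounded in $B$.

Hence $v$ is uniformly bounded in $C^3(\overline B_{r/2}(P_i))$, by the interior estimate for $\Delta^2$. (The fundamental solution $\Gamma=\frac1{8\pi}|z|^2\log|z|$ has locally integrable derivatives up to order three, and $v-\Gamma*(\mathbf 1_B\Delta^2v)$ is uniformly bounded and biharmonic in $B$.) Away from $P_1,\dots,P_m$ we have $v\to V$ in $C^2$ by Theorem \ref{NS}, so the Arzel\`a--Ascoli theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\bf a)}]
Let $\rho$ be so small that the discs $\overline B_\rho(P_i)$ are disjoint, lie in $\Om$, and $D^2V$ is positive definite on them. By Proposition \ref{conv}, for small $\la$ the matrix $D^2v_\la$ is positive definite on $\overline B_\rho(P_i)$, and $v_\la(P_i)<\min_{\partial B_\rho(P_i)}v_\la$. So $v_\la$ has exactly one critical point in this disc, an interior minimum. The functions $u_\la$ and $v_\la$ have the same critical points, and at such points $D^2u_\la=-2D^2v_\la/v_\la$.
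\end{proof}

\section{Critical points of $u_\la$ in $\Om\setminus\bigcup_iB_\rho(P_i)$}\label{s4}

The function $K_z$ is holomorphic in $\Om$, apart from simple poles at $P_1,\dots,P_m$. We have $\nabla K=2\overline{K_z}$ and $\det D^2K=-4|K_{zz}|^2$. So a zero of $K_z$ of order $n$ is a critical point of $K$ of index $-n$, and it is nondegenerate exactly when $n=1$.

\begin{proposition}\label{zeros}
The function $K_z$ does not vanish on $\partial\Om$ and has exactly $m+k-1$ zeros in $\Om$, counted with multiplicity.
\end{proposition}

\begin{proof}
The first claim follows from Hopf's lemma, since $K>0$ in $\Om$ and $K=0$ on $\partial\Om$. Let $\tau\in\C$ be the unit tangent of the positively oriented boundary. The tangential derivative $2\operatorname{Re}(K_z\tau)$ vanishes, so $K_z\tau$ has constant argument on each boundary curve. The tangent makes one turn along the outer curve and $-1$ along each of the $k$ inner ones. Hence $K_z$ makes $k-1$ turns in total. By the argument principle, this is the number of its zeros minus $m$.
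\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts {\bf b)} and {\bf c)}]
Let $z_1,\dots,z_l$ be the zeros of $K_z$ and $n_1,\dots,n_l$ their orders. They lie outside the discs $\overline B_\rho(P_i)$, on which $V$ is strictly convex. Choose discs $U_j$ centred at $z_j$, with disjoint closures contained in the interior of $D$. The gradient of $K$ does not vanish on the compact set $\overline D\setminus\bigcup_jU_j$. By Theorem \ref{NS}, for small $\la$,
\[
\mathcal C_\la\subset\bigcup_jU_j\qquad\text{and}\qquad\deg(\nabla u_\la,U_j,0)=\deg(\nabla K,U_j,0)=-n_j .
\]
By Lemma \ref{disc}, $U_j$ contains finitely many critical points of $u_\la$. Their indices are at least $-1$ and add up to $-n_j$. So at least $n_j$ of them have index $-1$, and these are topologically nondegenerate saddles. Since $\sum_jn_j=m+k-1$, this proves {\bf b)}.

Suppose now that all $n_j$ equal $1$, as they must if $m+k\le2$. Then $l=m+k-1$, and we can take $U_j$ so small that $\det D^2K<0$ on $\overline U_j$. For small $\la$ also $\det D^2u_\la<0$ there. Every critical point of $u_\la$ in $U_j$ is then a nondegenerate saddle, and there is exactly one because the degree is $-1$. Together with {\bf a)}, this proves {\bf c)}.
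\end{proof}

\medskip
\noindent{\bf The domain $\tilde\Om$.}
Let $m\ge1$ and $k\ge0$. For $j=1,\dots,m+k$ let $A_j=B_1(3j)\subset\C$. Join consecutive discs by thin corridors along the real axis, fill in the corners smoothly and symmetrically, and remove $\overline B_{1/2}(3j)$ from each of the last $k$ discs. For every small $\e>0$ this gives a smooth domain $\Om_\e$ with $k$ holes, of diameter at most $d=3(m+k)$, such that:
\begin{itemize}
\item[(i)] $\Om_\e$ is symmetric about the real axis;
\item[(ii)] for $j\le m$ we have $A_j\subset\Om_\e$, and $\partial A_j\setminus\partial\Om_\e$ has length at most $\e$;
\item[(iii)] $\Om_\e\cap\R$ consists of $k+1$ intervals, the first of which contains $A_j\cap\R$ for all $j\le m$.
\end{itemize}

\begin{lemma}\label{dumb}
For small $\e$, $\KR_{\Om_\e}$ has a nondegenerate critical point $(P_1,\dots,P_m)$ with $P_j\in A_j\cap\R$.
\end{lemma}

\begin{proof}
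Let $G_\e$ be the Green function of $\Om_\e$. Let $G_0$ be that of $A=A_1\cup\dots\cup A_m$, which vanishes for points in different discs. The difference $W=G_\e-G_0$ is smooth on $A\times A$ and harmonic in each variable. Put $A'=\bigcup_{j\le m}B_{1/2}(3j)$. For $y\in A'$ and $x\in\partial A$, the maximum principle gives
\[
0\le W(x,y)=G_\e(x,y)\le\frac1{2\pi}\log\frac d{|x-y|}\le\frac1{2\pi}\log(2d).
\]
By (ii), $W(\cdot,y)$ vanishes on each circle $\partial A_j$ outside a set of length at most $\e$. Poisson's formula then gives $W=O(\e)$ on $A'\times A'$. Since $W$ is harmonic, its derivatives are $O(\e)$ on compact subsets of $A'\times A'$. Therefore, on the convex set $Q=\prod_{j\le m}\overline B_{1/4}(3j)$,
\[
\KR_{\Om_\e}(x_1,\dots,x_m)=\frac1{4\pi}\sum_{j=1}^m\log\big(1-|x_j-3j|^2\big)+\frac12\sum_{i,j=1}^mW(x_i,x_j),
\]
and the last sum is $O(\e)$ in $C^2(Q)$. The first sum has negative definite Hessian on $Q$ and is maximal at the centre of $Q$. So, for small $\e$, $\KR_{\Om_\e}$ has a unique maximum point in $Q$, which is interior and nondegenerate. By (i) and uniqueness, this point is fixed by complex conjugation.
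\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fix $\e$ as in Lemma \ref{dumb} and set $\tilde\Om=\Om_\e$. Theorem \ref{BP} gives a family of solutions blowing up at the real points $P_1<\dots<P_m$. The corresponding function $K$ is even in $\operatorname{Im}z$, so every critical point of its restriction to $\tilde\Om\cap\R$ is a critical point of $K$.

This restriction tends to $+\infty$ at each $P_j$, so it has a minimum in each of the $m-1$ intervals $(P_j,P_{j+1})$. On each of the last $k$ intervals in (iii) it is positive and vanishes at both ends, so it has a maximum there. We have found $m+k-1$ distinct zeros of $K_z$. By Proposition \ref{zeros} they are all simple and there are no others. Hence {\bf c)} applies.
\end{proof}

\section{An example with a degenerate saddle}\label{s5}

This section justifies Remark \ref{word}. Let $c=\frac45$ and
\[
F(z)=\frac{4(1-z^4)}{5+3z^4}=c\Big(1-\frac85z^4+\cdots\Big),\qquad \Om=\{|F|<1\}.
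\]
A point $z$ lies in $\Om$ exactly when $z^4$ lies in the disc with diameter $(-\frac17,9)$. So $\Om$ is smooth, bounded and star-shaped. The function $K=-4\log|F|$ is \eqref{K} for the four roots $P_1,\dots,P_4$ of $z^4=1$, and $m+k-1=3$.

\begin{proposition}\label{example}
For small $\la>0$ there are domains $\Om_\la$, converging smoothly to $\Om$ as $\la\to0$, and solutions $u_\la$ of \eqref{1} in $\Om_\la$, with the following properties. The functions $e^{-u_\la/2}$ extend to a fixed neighbourhood of $\overline\Om$ and converge smoothly there to $e^{-K/2}$. Outside the discs $B_\rho(P_i)$, $u_\la$ has exactly three critical points, and one of them has index $-1$ and singular Hessian.
\end{proposition}

\begin{proof}
Differentiation gives
\[
F'=-\frac{128z^3}{(5+3z^4)^2},\qquad F''=q_0F,\qquad q_0=-\frac{480z^2}{(5+3z^4)^2}.
\]
On a small simply connected neighbourhood $\Om'$ of $\overline\Om$, let $\varphi$ and $\psi$ be the holomorphic solutions of
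\[
w''=\Big(q_0+\frac\la{8c^4}\Big)w
\]
with $\varphi(0)=c$, $\varphi'(0)=0$, $\psi(0)=0$ and $\psi'(0)=1/c$. Their Wronskian is $1$. As in Liouville's formula, set $v_\la=|\varphi|^2+\frac\la8|\psi|^2$ and $u_\la=-2\log v_\la$. Then
\[
-\Delta u_\la=\la\,|\varphi\psi'-\varphi'\psi|^2\,v_\la^{-2}=\la e^{u_\la},
\]
so $u_\la$ solves \eqref{1} in $\Om_\la=\{z\in\Om':v_\la<1\}$. As $\la\to0$, $v_\la\to|F|^2$ smoothly. The only critical points of $|F|^2$ are $0$ and the $P_i$. Hence $\Om_\la\to\Om$ smoothly, and the critical points of $v_\la$ outside the discs $B_\rho(P_i)$ tend to $0$.

Write $z=x+iy$. The function $v_\la$ is analytic in $(x,y,\la)$ and even in both $x$ and $y$. So near the origin it is a convergent power series $\Phi$ in $X=x^2$, $Y=y^2$ and $\la$. From $\varphi=c+\frac{\la}{16c^3}z^2+O(z^4)$, $\psi=z/c+O(z^3)$ and the expansion of $F$, we find
\[
\Phi=c^2+\frac{\la}{4c^2}X-b\,(X^2-6XY+Y^2)+R,\qquad b=\frac{16}5c^2 .
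\]
Here every monomial of $R$ has degree at least two in $(X,Y)$ and at least three in $(X,Y,\la)$. Thus, for small $X,Y\ge0$ and small $\la>0$,
\[
\Phi_X+\Phi_Y\ge\frac\la{4c^2}+3b(X+Y)>0,\qquad \Phi_Y\big|_{X=0}\le-bY,\qquad\Phi_{XX}\le-b .
\]
The critical points are the solutions of $x\Phi_X=y\Phi_Y=0$. By the first inequality they lie on the axes, and by the second they lie on the real axis. By the third, since $\Phi_X=\la/(4c^2)$ at $X=Y=0$, they are the origin and exactly one pair $\pm x_\la$.

Finally, $(v_\la)_{xx}(0)>0$, while on the imaginary axis $(v_\la)_x=0$ and $v_\la=c^2-(b+O(\la))y^4+O(y^6)$. The normal form of Lemma \ref{disc} at the origin is therefore $u_\la=u_\la(0)+s^4-t^2$, which has index $-1$ and singular Hessian.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} G. Alessandrini and R. Magnanini, \emph{The index of isolated critical points and solutions of elliptic equations in the plane}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 567--589.

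\bibitem{bp} S. Baraket and F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. Partial Differential Equations 6 (1998), 1--38.

\bibitem{cc} X. Cabr\'e and S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. (N.S.) 4 (1998), 1--10.

\bibitem{clin} C.-C. Chen and C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. 55 (2002), 728--771.

\bibitem{cl} W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{dkm} M. del Pino, M. Kowalczyk and M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005), 47--81.

\bibitem{egp} P. Esposito, M. Grossi and A. Pistoia, \emph{On the existence of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 227--257.

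\bibitem{gnn} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{gg1} F. Gladiali and M. Grossi, \emph{Some results for the Gelfand's problem}, Comm. Partial Differential Equations 29 (2004), 1335--1364.

\bibitem{gg} F. Gladiali and M. Grossi, \emph{On the critical points of solutions of PDE in a non-convex settings: the case of concentrating solutions}, arXiv:2310.04767 (2023).

\bibitem{gr} M. Grossi, \emph{A Morse lemma for degenerate critical points of solutions of nonlinear equations in $\R^2$}, Adv. Nonlinear Stud. 20 (2020), 1--18.

\bibitem{li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{mw} L. Ma and J. Wei, \emph{Convergence for a Liouville equation}, Comment. Math. Helv. 76 (2001), 506--514.

\bibitem{ns} K. Nagasaki and T. Suzuki, \emph{Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities}, Asymptotic Anal. 3 (1990), 173--188.

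\end{thebibliography}

\end{document}
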